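\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\area}{Area}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Circle packing with overlapping and imaginary circles]
{Existence and uniqueness of inversive distance circle packing with overlapping and imaginary circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a circle packing on a closed polyhedral surface is determined up to scaling by its discrete conformal class and its curvature. The circles may overlap at any angle, and the radii may be positive, zero or imaginary. For inversive distances in $[0,\infty)$ we show that the attainable curvatures form an explicit open convex polytope. This contains Thurston's theorem for meeting circles and the theorem of Zhu and Bobenko--Lutz for disjoint circles. The description extends to imaginary radii when the associated hyperbolic cone angles are at most $\pi$. Both bounds are sharp: beyond either of them the attainable curvatures need not form a convex set.
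\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}

A \emph{circle packing} on a closed marked surface $(S,V)$ consists of a polyhedral metric and a weight $w_i=r_i^2\in\R$ at each vertex, such that there is a weighted Delaunay tessellation by convex polygons. A vertex is \emph{real}, a \emph{point}, or \emph{imaginary} according as $w_i>0$, $w_i=0$ or $w_i<0$. For an edge $e=ij$ of length $l_e$ put
\[
\eta_e=\tfrac12(l_e^2-w_i-w_j).
\]
If both ends are real, $I_e=\eta_e/(r_ir_j)$ is the \emph{inversive distance}. A \emph{discrete conformal change} replaces $w_i$ by $e^{2u_i}w_i$ and $\eta_{ij}$ by $e^{u_i+u_j}\eta_{ij}$, with edge flips to keep the triangulation weighted Delaunay. The \emph{curvature} is $K_i=2\pi-\theta_i$, where $\theta_i$ is the cone angle. Precise definitions are in Section \ref{sec:pre}.

Zhu \cite{Zhu} and Bobenko and Lutz \cite{BL1} proved that when the circles are pairwise disjoint, each $\bar K\in(-\infty,2\pi)^V$ satisfying the Gauss--Bonnet formula is attained exactly once, up to scaling, in each discrete conformal class. We first show that uniqueness needs no assumption on the circles.

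\begin{thm}\label{unique}
Two discrete conformal equivalent circle packings with the same curvature differ by a scaling.
\end{thm}

For existence, call a packing \emph{non-obtuse} if on a weighted Delaunay triangulation every $\eta_e\ge0$, with strict inequality unless both ends of $e$ are real. For positive radii this just says $I_e\in[0,\infty)$. A \emph{contact edge} is an edge with real ends and $I_e=\cos\Theta_e\in[0,1]$, where $\Theta_e\in[0,\pi/2]$. The other edges are \emph{free}. At an imaginary vertex define the \emph{hyperbolic cone angle} by a sum over the corners at $i$:
\begin{equation}\label{omega}
\omega_i=\sum_{ijk}\arccos\frac{\eta_{ij}\eta_{ik}+w_i\eta_{jk}}{\sqrt{(\eta_{ij}^2-w_iw_j)(\eta_{ik}^2-w_iw_k)}}.
\end{equation}

Let $\varnothing\ne A\subsetneq V$ and $B=V\setminus A$. Let $\Gamma_B$ be the union of $B$ and the contact edges with both ends in $B$. Let $U_A$ be the union of those components of $S\setminus\Gamma_B$ which meet $A$. Define
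\[
b(A)=2\pi\chi(U_A)-\sum_{e\subset\Gamma_B}n_e\,(\pi-\Theta_e),
\]
where $n_e\in\{0,1,2\}$ is the number of sides of $e$ facing $U_A$. Call $A$ \emph{admissible} if no imaginary vertex of $B$ lies in $\overline{U_A}$. If there is no imaginary vertex, every $A$ is admissible. Here is the main theorem.

\begin{thm}\label{main}
Let $X_0$ be a non-obtuse circle packing with $\omega_i\le\pi$ at each imaginary vertex, if there is any. Then $\bar K\in\R^V$ is the curvature of a packing discrete conformal equivalent to $X_0$ if and only if
\begin{enumerate}
\item $\sum_{i\in V}\bar K_i=2\pi\chi(S)$,
\item $\sum_{i\in A}\bar K_i>b(A)$ for every admissible $A$,
\item $\bar K_i<2\pi-\omega_i$ at every imaginary vertex.
\end{enumerate}
This packing is unique up to scaling. Conditions {\rm(1)} and {\rm(2)} are necessary for arbitrary $\omega_i$, and {\rm(1)--(3)} remain sufficient if all $\omega_i<2\pi$.
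\end{thm}

If there are no contact edges and no imaginary vertices, then $U_A=S\setminus B$ and (2) reduces to $\bar K_i<2\pi$. This is the theorem of \cite{Zhu,BL1}. If all edges are contact edges, then $U_A$ is the open star of $A$ and we recover Thurston's theorem. One might hope for such a polytope for all $I_e>-1$ and all $\omega_i$. This is false.

\begin{thm}\label{sharp}
On the sphere with three vertices, the curvatures of a discrete conformal class form a non-convex set for each of the following:
\begin{enumerate}
\item[(a)] a packing with positive radii and all $I_e>-\varepsilon$, for any given $\varepsilon>0$;
\item[(b)] a non-obtuse packing with one imaginary vertex, for any given hyperbolic cone angle in $(\pi,2\pi)$.
\end{enumerate}
\end{thm}

We do not determine these non-convex sets in general, and we treat only Euclidean background geometry.

\subsection{Related work}

On a fixed triangulation, Thurston \cite{Th} found the curvature polytope for $I_e\in[0,1]$, and Chow and Luo \cite{CL} recovered it by a discrete Ricci flow. Inversive distance packings are due to Bowers and Stephenson \cite{BS}. Their rigidity on a fixed triangulation was proved by Guo \cite{Guo} and Luo \cite{Luo} for $I_e\ge0$. Xu \cite{Xu} extended it to $I_e>-1$ under the condition $I_{ij}+I_{ik}I_{jk}\ge0$. Ge and Jiang \cite{GJ} showed that for $I_e\ge0$ the curvatures are contained in a convex set of Thurston's type. Weights of arbitrary sign appear in the work of Glickenstein \cite{Gl} and Zhang et al.\ \cite{ZG}.

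Gu, Luo, Sun and Wu \cite{GLSW} obtained existence for $w=0$ by allowing Delaunay flips. The closest results to ours are the extensions to disjoint circles in \cite{Zhu} and \cite{BL1}; the latter also allows radius zero, and \cite{BL2} treats other background geometries. Bobenko and Lutz ask in \cite{BL1} which curvatures are realizable when imaginary radii are allowed.

For a torus with all radii imaginary, this is essentially Problem 3 of Fillastre and Izmestiev \cite{FI1} on convex polyhedral cusps with particles. They proved uniqueness for such cusps, and existence for $\bar K=0$ when all $\omega_i<2\pi$. In \cite{FI2} they proved analogous results for spherical cone metrics on the torus, which correspond to imaginary orthogonal circles. Theorem \ref{main} answers the question of Bobenko and Lutz for non-obtuse packings with $\omega_i\le\pi$, in every genus. Theorem \ref{sharp} shows that no linear answer exists in general. Recent work in other directions includes the rigidity of packings on the round sphere \cite{BBL} and the uniformization of non-compact surfaces with $w=0$ \cite{LLRZ}.

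\subsection{Contribution and organization of the paper}

Section \ref{sec:pre} fixes notation. We borrow the piecewise quadratic function from \cite{BI}, and the Minkowski lifts and piecewise projective maps from \cite{BPS,BL1}.

In Section \ref{sec:del} we show that the weighted Delaunay condition is convex in the variables $e^{-u_i}$ for all weights. For disjoint circles this is visible in the inequality of \cite{Zhu}. We then replace a sequence of flips by one common subdivision, which proves Theorem \ref{unique}.

In Section \ref{sec:cell} we decompose a non-obtuse class into finitely many cells. Finiteness theorems of this kind go back to Akiyoshi \cite{Ak}; see also \cite{Lutz}. We give a direct proof that allows contact edges.

Section \ref{sec:im} studies imaginary vertices. In Section \ref{sec:proof} we prove the main theorem by the continuity method, following Thurston's analysis of degenerations. We then give the counterexamples and prove convergence of the discrete Ricci flow.

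\section{Preliminary and notation}\label{sec:pre}

\subsection{Triangulation and weights}

The surface $S$ is closed, connected and oriented, and $V\ne\varnothing$ is finite with $\chi(S\setminus V)<0$. Triangulations are $\Delta$-complexes with vertex set $V$. Everything is considered up to isotopy fixing $V$. A \emph{hinge} is an edge with its two adjacent faces. Faces and hinges are always developed, so that their corners count as distinct vertices.

Fix a polyhedral metric, a geodesic triangulation $\T$ and $w\in\R^V$. Put $m_e=w_iw_j-\eta_e^2$ for $e=ij$. On a face $F=ijk$ with corners $v_i,v_j,v_k$ there is a unique function
\[
f_F(p)=|p-O_F|^2-\rho_F^2,\qquad \rho_F^2\in\R,
\]
taking the values $w_i,w_j,w_k$ at the corners. The orthogonal circle of $F$ has center $O_F$ and radius $\rho_F$. The $f_F$ glue to a continuous function $f$ on $S$. Let $h_{e,F}$ be the signed distance from $O_F$ to the line of $e$, positive on the side of $F$.

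Let $W_F$ be the vector space with basis $C_i,C_j,C_k$ and the symmetric form
\[
\ip{C_i}{C_i}=w_i,\qquad \ip{C_i}{C_j}=-\eta_{ij}.
\]
Write $G_F$ for this Gram matrix and $q(y)=\ip yy$. Identify $F$ with the triangle $C_iC_jC_k$. Then $q=f_F$ on the affine plane of $F$, and $q$ is the Euclidean metric on vectors parallel to this plane. Minimizing $q$ on this plane and on the line of $e=ij$ gives
\begin{gather}
\det G_F=-4\area(F)^2\rho_F^2,\qquad h_{e,F}^2-\rho_F^2=m_e/l_e^2,\label{rho}\\
2\area(F)\,l_e\,h_{e,F}=m_e+\eta_e(\eta_{ik}+\eta_{jk})+w_j\eta_{ik}+w_i\eta_{jk}.\label{height}
\end{gather}
Expanding $f_F(v_j)-f_F(v_i)$ gives
\begin{equation}\label{dot}
(O_F-v_i)\cdot(v_j-v_i)=w_i+\eta_{ij}.
\end{equation}

\subsection{Weighted Delaunay tessellation}

For an edge $e$ between faces $F$ and $F'$ put
\[
c_e=(h_{e,F}+h_{e,F'})/l_e.
\]
We call $\T$ \emph{weighted Delaunay} if all $c_e\ge0$, and we call $e$ \emph{flat} if $c_e=0$. An edge is flat exactly when $f_F=f_{F'}$ on its hinge. If $c_e>0$, then $f$ has a concave kink along $e$. A \emph{weighted surface} is a polyhedral metric with weights that has a weighted Delaunay triangulation.

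The function $f$ of a weighted surface does not depend on this triangulation. Indeed, if $f'$ comes from another one, then $f'-f$ is concave on each face of $\T$ and vanishes at its corners. So $f'\ge f$, and by symmetry $f'=f$. In particular the non-flat edges do not depend on $\T$.

\begin{defn}
A vertex is \emph{regular} if it lies on a non-flat edge and consecutive non-flat edges at it enclose angles less than $\pi$. A \emph{circle packing} is a weighted surface all of whose vertices are regular.
\end{defn}

By the Gauss--Bonnet formula, the non-flat edges of a packing cut $S$ into disks. These are strictly convex polygons, and they form the \emph{weighted Delaunay tessellation}. Its $1$-skeleton is connected and contains $V$. The weighted Delaunay triangulations are the subdivisions of these polygons by diagonals.

\subsection{Discrete conformal equivalence}

For $x=e^{-u}\in\R_{>0}^V$, replace $w_i$ by $w_i/x_i^2$ and $\eta_{ij}$ by $\eta_{ij}/(x_ix_j)$, and recompute the lengths from $l_e^2=w_i+w_j+2\eta_e$. We also regard $x$ as the linear function on $W_F$ with $x(C_i)=x_i$. The new face is the section $\{x=1\}$ of the cone spanned by $C_i,C_j,C_k$. It is a non-degenerate Euclidean triangle exactly when $q$ is positive definite on $\ker x$. Radial projection is a projective map from the old face to the new one.

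\begin{defn}
A \emph{deformation} of a weighted surface is a continuous path $x(t)$, starting at $(1,\dots,1)$, along which a fixed triangulation stays non-degenerate and weighted Delaunay. A \emph{chain} is a finite sequence of deformations, each starting from the weighted surface at which the previous one ends. Its \emph{conformal factor} $u\in\R^V$ is the sum of the final values of $-\log x$. Two packings are \emph{discrete conformal equivalent} if they are joined by a chain whose deformations begin and end at packings.
\end{defn}

For disjoint circles this is the equivalence relation of \cite{Zhu,BL1}. The following formula is due to Glickenstein \cite{Gl}.

\begin{lem}\label{variation}
In a face $F=ijk$, the angle at $i$ has differential
\[
\frac{h_{ij,F}}{l_{ij}}(du_j-du_i)+\frac{h_{ik,F}}{l_{ik}}(du_k-du_i).
\]
Hence $dK_i=\sum_{e=ij}c_e(du_i-du_j)$, summed over the edge ends at $i$.
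\end{lem}

\begin{proof}
Vary only $u_j$, keeping $v_i$ and $v_k$ fixed. Then $l_{ij}\,dl_{ij}=(w_j+\eta_{ij})du_j$, and likewise for $jk$. By \eqref{dot}, $v_j$ has velocity $v_j-O_F$. This gives the coefficient of $du_j$, and that of $du_k$ is symmetric. The coefficient of $du_i$ follows from scale invariance.
\end{proof}

\section{Weighted Delaunay inequality}\label{sec:del}

In this section the weights are arbitrary.

\subsection{Convexity}

The form on $W_F$ is positive definite, or semidefinite of rank two, or Lorentzian. Accordingly, the nonzero $x$ with $q$ positive definite on $\ker x$ are all nonzero covectors, or the complement of a plane, or the timelike covectors. Let $\Omega_F$ be the component containing $(1,1,1)$, intersected with $\R^3_{>0}$. In each case $\Omega_F$ is convex.

\begin{lem}\label{convex}
The set of $x\in\R^V_{>0}$ which lie in $\Omega_F$ for all faces and satisfy $c_e(x)\ge0$ for all edges is convex.
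\end{lem}

\begin{proof}
Take the hinge of $e=ij$, with faces $F=ijk$ and $F'=ijl$. Let $\Omega\subset\R^4$ be the convex set on which $x$ lies in both $\Omega_F$ and $\Omega_{F'}$. We claim that $Z=\{x\in\Omega\mid c_e(x)=0\}$ is empty, or all of $\Omega$, or a hyperplane section of $\Omega$.

The claim implies the lemma. Suppose $c_e\ge0$ at the ends of a segment and $c_e<0$ in between. Then the segment contains two points of $Z$, so it lies in $Z$, a contradiction.

To prove the claim, suppose $Z\ne\varnothing$ and rescale so that $(1,1,1,1)\in Z$. Since $f_F=f_{F'}$, the four vectors $C_i,C_j,C_k,C_l$ lie in one $3$-dimensional space $(W,q)$, with $C_k$ and $C_l$ on opposite sides of $E=\operatorname{span}(C_i,C_j)$. They satisfy one linear relation $\sum a_\nu C_\nu=0$.

Suppose $q$ is degenerate. By \eqref{rho}, for all $x\in\Omega$ we have $\rho_F=\rho_{F'}=0$ and $h_{e,F}^2=h_{e,F'}^2=m_e/l_e^2$. The sign of $m_e$ does not depend on $x$. So either both heights vanish identically, or neither ever vanishes and they keep opposite signs. Hence $Z=\Omega$.

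Suppose $q$ is non-degenerate. If $\sum a_\nu x_\nu=0$, then $x$ is linear on $W$. Both new faces then lie in one plane section of $(W,q)$, so $x\in Z$.

Conversely, let $x\in Z$. We obtain a second configuration $C'_\nu$ in a space $W'$, with the same Gram matrices on $F$ and $F'$, on which $x$ is linear. There are isometries $W\to W'$ matching the triples $ijk$ and $ijl$ respectively. They agree on $E$ and match the sides of $E$ in the same way. An isometry of a non-degenerate space that fixes a hyperplane pointwise and preserves its sides is the identity. So the two isometries coincide. Therefore $\sum a_\nu C'_\nu=0$, and $\sum a_\nu x_\nu=0$.
\end{proof}

\subsection{Monotonicity of curvature}

\begin{prop}\label{monotone}
Let a chain with conformal factor $u$ join a circle packing $X$ to a weighted surface $X'$. Then
\[
\sum_{i\in V}\bigl(K_i(X')-K_i(X)\bigr)u_i\ge0.
\]
If equality holds, then $u$ is constant and $X'$ is $X$ scaled by $e^u$.
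\end{prop}

\begin{proof}
We first reduce to a single triangulation. Each deformation of the chain gives a homeomorphism that is projective on the faces of its triangulation. Pull all these triangulations back to $X$. Their edges become finite unions of straight segments. So there is a common geodesic subdivision $\T^*$, with vertex set $V^*\supset V$, whose triangles remain straight at every stage.

At each stage give $p\in V^*$ the weight $f(p)$. The Gram matrix of a small triangle depends only on the metric and on $f$, so it is unaffected when the chain changes triangulation. During a deformation, a point $p$ of a face is a vector of $W_F$, and it is replaced by $p/x(p)$. Hence the whole chain is a single deformation on $\T^*$, whose conformal factor extends $u$ to $V^*$. We denote this extension also by $u$. In both $X$ and $X'$ the points of $V^*\setminus V$ have curvature zero.

By Lemma \ref{convex}, the straight path $x(t)=1-t+te^{-u}$, $0\le t\le1$, is also a deformation on $\T^*$. Along it the logarithmic velocity is
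\[
\sigma_p(t)=-\frac{d}{dt}\log x_p(t)=\frac{1-e^{-u_p}}{1-t+te^{-u_p}},
\]
which is a strictly increasing function of $u_p$. By Lemma \ref{variation},
\begin{equation}\label{energy}
\frac d{dt}\sum_{p\in V^*}K_pu_p=\sum_{e=pp'}c_e(t)\,(u_p-u_{p'})(\sigma_p-\sigma_{p'})\ge0.
\end{equation}
Integration gives the inequality.

Suppose equality holds. Then $c_e(t)(u_p-u_{p'})=0$ for all $t$ and all edges $e=pp'$. Taking $t=0$, we see that $u$ is constant on the connected $1$-skeleton of the tessellation of $X$. After scaling $X'$, this constant is zero. So the weights on $V$ and the lengths along the skeleton do not change.

Let $P$ be a polygon of the tessellation. By Lemma \ref{variation}, the angle of $P$ at each point of $V^*\cap\partial P$ is constant in $t$: edges inside $P$ contribute $c_e(\sigma_{p'}-\sigma_p)=0$, and edges along $\partial P$ have $\sigma_p=\sigma_{p'}=0$. In $X'$, the disk $P$ has no interior cone point. It has the same boundary lengths and angles as in $X$, so it is the same convex polygon. These isometries glue to an isometry $X\to X'$, which is isotopic to the identity by the Alexander trick.
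\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Equal curvatures give equality in Proposition \ref{monotone}.
\end{proof}

The proposition has two further consequences. A closed chain at a packing has factor zero, so the conformal factor between equivalent packings does not depend on the chain. Also, a chain with factor zero that starts at a packing ends at the same packing.

\section{Edge flipping and cell decomposition}\label{sec:cell}

In this section and the next, triangulations are non-obtuse.

\subsection{Contact edges and free edges}

An edge is free exactly when $m_e<0$. For two imaginary ends this follows from $2\eta_e>|w_i|+|w_j|$. So a face with a free edge is Lorentzian.

Since all $\eta_e\ge0$, replacing the coordinates of $y\in W_F$ by their absolute values does not increase $q(y)$. Thus a degenerate face has a kernel vector with non-negative coordinates, and a Lorentzian face has a timelike vector with non-negative coordinates. It follows that $\Omega_F$ contains every positive $x$ for which the face is a non-degenerate triangle, and that $\Omega_F=\R^3_{>0}$ unless $F$ is Lorentzian.

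The hinge of a free edge $e=ij$ develops isometrically into Minkowski space $\R^{2,1}$, with its two faces on opposite sides of $\operatorname{span}(C_i,C_j)$. Let $N_F$ and $N_{F'}$ be the unit normals of this plane pointing into the two faces.

\begin{lem}\label{local}
Suppose all faces are non-degenerate for $x$.
\begin{enumerate}
\item[(a)] A contact edge has $c_e\ge0$. It is flat only if $I_e=1$ and the four other edges of its hinge have inversive distance $0$.
\item[(b)] For a free edge, $c_e$ has the sign of $-x(N_F)-x(N_{F'})$. So $c_e\ge0$ exactly when $x$ is concave across $e$.
\item[(c)] If the triangulation is weighted Delaunay, every real or point vertex is regular.
\item[(d)] Flipping a flat free edge in a strictly convex hinge gives a free edge with $\eta>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) All terms on the right of \eqref{height} are non-negative. They all vanish only if $m_e=\eta_{ik}=\eta_{jk}=0$.

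(b) In the plane $\{x=1\}$ of $W_F$, the disk $\{q<0\}$ is a Klein model with center $O_F$ and radius $\rho_F$, and $x=-\ip{O_F}{\cdot}/\rho_F^2$. The signed hyperbolic distance $\delta$ from $O_F$ to the line of $e$ satisfies $\tanh\delta=h_{e,F}/\rho_F$ and $\sinh\delta=\ip{O_F}{N_F}/\rho_F$. With $s^2=-m_e/l_e^2$, computed for the new face, \eqref{rho} gives
\[
-x(N_F)=\frac{h_{e,F}}{s\sqrt{h_{e,F}^2+s^2}}.
\]
The right side is an odd increasing function of $h_{e,F}$, and $s$ is the same for $F'$.

(c) Develop consecutive faces at $v_i$ that are separated by flat edges. They share one center $O$. Since $w_i+\eta_{ij}>0$, formula \eqref{dot} puts all their edges at $v_i$ in one open half-plane. So their total angle is less than $\pi$.

(d) The diagonals $ij$ and $kl$ cross at a vector $y=\alpha C_k+\beta C_l=\gamma C_i+\delta C_j$ with positive coefficients. Pairing with $C_k$ and with $C_l$ gives
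\[
\beta\eta_{kl}=\alpha w_k+\gamma\eta_{ik}+\delta\eta_{jk},\qquad
\alpha\eta_{kl}=\beta w_l+\gamma\eta_{il}+\delta\eta_{jl}.
\]
So $\eta_{kl}>0$ if $w_k\ge0$ or $w_l\ge0$. If both weights are negative, $\eta_{kl}>0$ follows from $l_{kl}^2>0$. Thus $kl$ is free unless possibly both ends are real. In that case the two equations give $\eta_{kl}^2\ge w_kw_l$. Equality would make $y$ orthogonal to $C_i$ and $C_j$, contradicting $m_{ij}\ne0$.
\end{proof}

In the exceptional case of (a), the four sides of the hinge are not flat. The hinge has perpendicular diagonals, cut into pieces of lengths $r_i,r_j$ and $r_k,r_l$. This holds for all radii and for either diagonal, and both diagonals have $I=1$. So the choice of diagonal does not affect any deformation, and \emph{we never flip a contact edge}.

Any two triangulations of a convex polygon are related by flips. Hence every packing equivalent to a non-obtuse packing $X_0$ is non-obtuse, and it has a weighted Delaunay triangulation with the same contact edges and angles $\Theta_e$.

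\subsection{Finiteness of triangulations}

Fix $X_0$ and the weighted Delaunay triangulation $\T_0$ used to define its contact edges. Let $D\subset\R^V_{>0}$ be the set of $x=e^{-u}$, where $u$ ranges over the conformal factors from $X_0$ to equivalent packings. By Proposition \ref{monotone}, each $x\in D$ determines a packing $X(x)$.

Let $\mathfrak T$ be the set of all weighted Delaunay triangulations of the packings $X(x)$ that have the same contact edges as $\T_0$. We regard each one as carrying the numbers $x_ix_j\eta_{ij}(X(x))$, that is, its $\eta$ scaled back to $x=(1,\dots,1)$. From now on $w$ and $\eta$ denote these normalized values.

Glue the cones spanned by the faces of $\T_0$, using the isometric development across free edges. A flip only recuts a convex four-sided cone. So each $\T\in\mathfrak T$, together with a sequence of flips leading to it, is a decomposition of this same complex. Its edges are straight, and they cross only free edges of $\T_0$.

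The subset $H=\{q=-1\}$ of the complex is a hyperbolic surface, possibly disconnected or empty, and it misses the contact edges. An imaginary vertex is a cone point of $H$, and a point vertex is a cusp. At an imaginary vertex $i$, the edge $ij$ has the direction of
\begin{equation}\label{dir}
C_j-\frac{\eta_{ij}}{|w_i|}\,C_i\in C_i^\perp.
\end{equation}
So the cone angle is \eqref{omega}, and $\omega_i$ is an invariant of the class.

\begin{prop}\label{finite}
The set $\mathfrak T$ is finite.
\end{prop}

\begin{proof}
\emph{Step 1. All crossings of edges of $\T\in\mathfrak T$ with edges of $\T_0$ lie in a compact subset of $H$ independent of $\T$.}

Let $e_0=kl$ be a free edge of $\T_0$. Suppose $k$ is real. Consider the initial segment of $e_0$ at $C_k$ on which $\ip{\cdot}{C_k}>0$. We claim that after any sequence of flips it still lies in a single closed face, issuing from a corner. Indeed, in a flipped quadrilateral with corner $C_k$, the diagonal not ending at $C_k$ has $\ip{\cdot}{C_k}\le0$, so the segment misses it. The other diagonal issues from $C_k$, as the segment does. This proves the claim, so no edge of $\T$ crosses the segment.

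Suppose $k$ is a point vertex. It has a cusp neighborhood $\{\operatorname{Im}z\ge1\}/(z\sim z+L)$ in $H$ in which $e_0$ is vertical. A non-vertical geodesic reaching a height greater than $1+L$ meets its own translate there. Edges of $\T$ are simple, so they do not cross $e_0$ above this height.

Remove these initial segments from both ends of $e_0$; at an imaginary end remove nothing. What remains is a compact segment. At a point $y=\alpha C_k+\beta C_l$ of it we have $\ip y{C_k}\le0$ and $\ip y{C_l}\le0$, and these do not both vanish because $m_{e_0}\ne0$. Also $\alpha,\beta>0$ unless $y$ is an imaginary endpoint. Hence $q(y)<0$, which proves Step 1.

\emph{Step 2. The number of crossings is bounded.}

In each face of $\T_0$ take the convex hull of these compact segments. The union of the hulls is a compact set $Q\subset H$. Let $\Delta$ bound the distance between points of $Q$ in the same component of $H$.

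Let $\T$ be a weighted Delaunay triangulation of $X(x)$, and extend $x$ linearly to the faces of $\T$. As in Lemma \ref{local}(b), on each face
\[
x|_H=\rho_F^{-1}\cosh d(\cdot,O_F).
\]
So $\log x$ is $1$-Lipschitz on $H$. The part of an edge of $\T$ between its first and last crossings with $\T_0$ is a geodesic in $Q$, of length $\ell$ say. On it $x$ is a multiple of $\cosh(s-s_0)$, where $s$ is arc length. Therefore $\log\cosh(\ell/2)\le\Delta$.

A geodesic of bounded length in $Q$ that avoids the cone points crosses $\T_0$ a bounded number of times. To see this, cover $Q$ by finitely many small disks and cone disks, and note that in a cone disk a geodesic subtends an angle less than $\pi$ at the center.

An edge and its $\eta$ are determined by its end corners and its sequence of crossings. So only finitely many edges occur.
\end{proof}

\subsection{Cell decomposition}

For $\T\in\mathfrak T$, let $D_\T$ be the set of $x\in\R_{>0}^V$ for which $\T$ is non-degenerate and weighted Delaunay. Let $X_\T(x)$ be the resulting weighted surface. By Lemma \ref{convex}, $D_\T$ is convex. So $X_\T(x)$ is joined to $X_0$ by a chain with factor $-\log x$. By Proposition \ref{monotone}, a point $x\in D_\T$ lies in $D$ exactly when $X_\T(x)$ is a packing, and then $X_\T(x)=X(x)$.

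\begin{prop}\label{cells}
Each $D_\T$ is closed in $\R^V_{>0}$. The set $D$ is open, and the curvature map $K\colon D\to\{\sum K_i=2\pi\chi(S)\}$ is continuous and has open image.
\end{prop}

\begin{proof}
For closedness we must show that no face degenerates, and only Lorentzian faces $F$ can do so. Let $x\in D_\T$. From a generic point $p\in F$, follow the geodesic of $X_\T(x)$ in the direction of $O_F$ for length $|p-O_F|$. It meets no vertex, and $f$ has only concave kinks along it. So $f\le f_F(O_F)=-\rho_F^2$ at its endpoint.

On the other hand, $|f|$ is at most the largest absolute value of an entry of the rescaled Gram matrices. Thus $\rho_F$ is bounded while $x$ stays in a compact subset of $\R_{>0}^V$. By \eqref{rho}, $\area(F)$ is then bounded below. So a limit of such faces is non-degenerate, and $D_\T$ is closed.

Now let $x\in D$, and let $x'$ be close to $x$. Each polygon of $X(x)$ with free diagonals spans a strictly convex cone in $\R^{2,1}$. Triangulate it so that the piecewise linear extension of $x'$ is concave, by taking an upper convex hull. Keep the contact diagonals. This gives some $\T\in\mathfrak T$ with $x\in D_\T$.

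By continuity, for $x'$ the faces are non-degenerate, the sides of the polygons are not flat, and their corners are less than $\pi$. By Lemma \ref{local}(a) and (b), the diagonals have $c_e\ge0$. Hence $x'\in D$.

The map $K$ is continuous on each of finitely many closed cells, so it is continuous. Modulo scaling it is injective by Theorem \ref{unique}, and its source and target both have dimension $|V|-1$. Its image is open by invariance of domain.
\end{proof}

If there is no imaginary vertex, Lemma \ref{local}(c) gives $D=\bigcup D_\T$. This set is open and closed, so $D=\R^V_{>0}$.

\section{Imaginary vertices}\label{sec:im}

\subsection{Comparison of cone angles}

Let $x\in D_\T$, and let $i$ be imaginary. Parametrize the unit tangent vectors $y(\varphi)\in C_i^\perp$ of $H$ at $i$ by the angle $\varphi\in\R/\omega_i\mathbb Z$. Put $g(\varphi)=x(y(\varphi))$, using the linear function of the face into which $y(\varphi)$ points. We view $g$ as a periodic function on $\R$.

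Inside a face, $g''+g=0$. By Lemma \ref{local}(b), the distribution $\mu=g''+g$ is a sum of negative point masses, located at the non-flat edges. By \eqref{dir}, at the edge $ij$ the value of $g$ is a positive multiple, independent of $x$, of
\[
g_{ij}(x)=x_j-\eta_{ij}x_i/|w_i|.
\]
Inside a face, $g(\varphi)$ is a non-negative combination of the two adjacent $g_{ij}(x)$, with coefficients independent of $x$.

\begin{lem}\label{link}
\begin{enumerate}
\item[(a)] The vertex $i$ is regular if and only if $g(\varphi)+g(\varphi+\pi)<0$ for all $\varphi$.
\item[(b)] If $g<0$, then $\theta_i>\omega_i$.
\item[(c)] If $\omega_i\le\pi$ and $i$ is regular, then $\theta_i>\omega_i$.
\item[(d)] If $\omega_i<2\pi$ and $i$ is not regular, then $\theta_i\le\omega_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) On a sector without non-flat edges, the Euclidean and hyperbolic tangent vectors correspond linearly. So the sector has Euclidean angle $\pi$ exactly when it has hyperbolic angle $\pi$. Thus $i$ is regular exactly when $\mu$ has mass in every open interval of length $\pi$. Now use
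\[
g(\varphi)+g(\varphi+\pi)=\int_0^\pi\sin s\,d\mu(\varphi+s).
\]

(b) Treat the far ends of the edges at $i$ as independent vertices. Keep $x_i$ fixed and set
\[
x_j(t)=tx_j+(1-t)\eta_{ij}x_i/|w_i|,\qquad 0\le t\le1.
\]
This replaces $g$ by $tg$. At $t=0$ the function $x$ is a multiple of $\ip{C_i}{\cdot}$. So the faces are non-degenerate, and the Euclidean angles at $i$ equal the hyperbolic ones. The faces stay non-degenerate by the convexity of $\Omega_F$.

Since $g<0$, we have $\mu\ne0$. So for $t>0$ the edges at $i$ have $c_e\ge0$, and not all of them are flat. Each $x_j(t)$ has derivative $g_{ij}(x)<0$. By Lemma \ref{variation}, $\theta_i$ is strictly increasing in $t$.

(c) Integration by parts gives
\[
2\sin(\omega_i/2)\,g(\varphi)=\int_{[0,\omega_i)}\cos(s-\omega_i/2)\,d\mu(\varphi+s).
\]
If $\omega_i<\pi$, the kernel is positive and $\mu\ne0$. If $\omega_i=\pi$, the kernel is positive on $(0,\pi)$, where $\mu$ has mass by regularity. So $g<0$, and (b) applies.

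(d) If $\mu=0$, then $g=0$, because $g$ has period $\omega_i<2\pi$. In that case $\theta_i=\omega_i$.

Suppose $\mu\ne0$. The Euclidean tangent vector corresponding to $y\in C_i^\perp$ is $y-(x(y)/x_i)C_i$, and its squared length is $q(y)-|w_i|x(y)^2/x_i^2$. So the vectors $y(\varphi)$ trace a unit speed curve on the unit sphere. Its longitude is the Euclidean angle, and the sine of its latitude is $\sqrt{|w_i|}\,g/x_i$. One period has length $\omega_i$ and sweeps longitude $\theta_i$.

Since $i$ is not regular, some period begins with half of a great circle. The rest of this period has length $\omega_i-\pi<\pi$ and sweeps longitude $\theta_i-\pi\ge0$. It runs from some latitude $\lambda$ to the latitude $-\lambda$.

If it reached longitude difference $\pi$, at latitude $\lambda'$, its length would be at least $(\pi-|\lambda+\lambda'|)+|\lambda+\lambda'|=\pi$. So $\theta_i-\pi<\pi$. The distance $\delta$ between its endpoints satisfies
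\[
\cos\delta=\cos^2\lambda\,\cos(\theta_i-\pi)-\sin^2\lambda\le\cos(\theta_i-\pi).
\]
Hence $\omega_i-\pi\ge\delta\ge\theta_i-\pi$.
\end{proof}

\subsection{Rays in a discrete conformal class}

\begin{lem}\label{rays}
Let $x\in D$. The ray $x(t)=x+tv$, $t\ge0$, lies in $D$ in each of the following cases.
\begin{enumerate}
\item[(a)] $v_j=\sqrt{|w_j|}$ at imaginary vertices and $v_j=0$ elsewhere. In this case, for large $t$, we have $\theta_i>\omega_i$ at all imaginary vertices.
\item[(b)] $v_j=x_j$ on an admissible set $A$ and $v_j=0$ elsewhere.
\end{enumerate}
\end{lem}

\begin{proof}
Let $i$ be imaginary, and let $ij$ be an edge of some $\T\in\mathfrak T$. In case (a), $g_{ij}(x(t))$ has constant negative derivative, because $\eta_{ij}>0$ and $\eta_{ij}^2>w_iw_j$. In case (b), if $i\in A$, then $g_{ij}(x(t))/(1+t)$ is non-increasing. If $i\notin A$, then $j\notin A$, since otherwise the edge would lie in $U_A$ and $i\in\overline{U_A}$. So $g_{ij}(x(t))$ is constant.

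Suppose the ray first leaves $D$ at time $t_0$. The cells are finite in number, closed and convex. So $[0,t_0]$ splits into finitely many intervals, each mapped into one cell. On each interval, at each imaginary vertex, $g$ or $g/(1+t)$ is pointwise non-increasing in $t$. At the junctions $g$ is unchanged, since the triangulation changes only by flips of flat edges.

Therefore the condition in Lemma \ref{link}(a) still holds at $t_0$. Together with Lemma \ref{local}(c), this gives $x(t_0)\in D$, a contradiction.

In case (a), the finitely many functions $g_{ij}(x(t))$ are all negative for large $t$. Then $g<0$ at each imaginary vertex, and Lemma \ref{link}(b) applies.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Degeneration}

Write $K(A)=\sum_{i\in A}K_i$.

\begin{lem}\label{collapse}
Let $\varnothing\ne A\subsetneq V$. Consider a sequence in one cell $D_\T$ along which $x_i\to\infty$ for $i\in A$, while $x_j$ has a finite positive limit for $j\in B=V\setminus A$. Then $A$ is admissible and $K(A)\to b(A)$.
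\end{lem}

\begin{proof}
If an edge joins $A$ to $j\in B$, its squared length tends to $\lim w_j/x_j^2$. So $j$ is not imaginary. We write $r_j\ge0$ for the limiting radius. Let $F_\nu$ be the number of faces with exactly $\nu$ corners in $A$.

Consider a face $ijk$ with $k\in A$ and $i,j\in B$. Then $l_{ki}\to r_i$ and $l_{kj}\to r_j$, so $\lim l_{ij}\le r_i+r_j$. This is impossible for a free edge. So $ij$ is a contact edge, and by the cosine law the angle at $k$ tends to $\pi-\Theta_{ij}$.

Consider a face $jkl$ with $j\in B$ and $k,l\in A$. For a given term of the sequence, label the corners so that $x_k\le x_l$. Then $l_{kl}^2=O(x_k^{-2})$. Far enough along the sequence, $l_{jk}^2\ge c/x_k$ for some constant $c>0$, because either $w_j>0$, or $w_j=0$ and $\eta_{jk}>0$. So the angle at $j$ tends to $0$, and the other two angles have sum tending to $\pi$. Altogether,
\begin{equation}\label{limit}
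K(A)\to2\pi|A|-\pi(F_2+F_3)-\sum(\pi-\Theta_{ij}),
\end{equation}
where the sum is over the faces with one corner in $A$.

Let $U$ be the union of the open cells of $\T$ having a vertex in $A$. It is open and disjoint from $\Gamma_B$, and each of its components meets $A$. Its frontier consists of vertices of $B$ and the contact edges just found, so it lies in $\Gamma_B$. Hence $U=U_A$. The vertices of $B$ in $\overline U$ are adjacent to $A$, so $A$ is admissible.

The faces with one corner in $A$ correspond to the sides of edges of $\Gamma_B$ facing $U_A$. The number of edges in $U$ is $(2F_1+3F_2+3F_3)/2$, so $\chi(U)=|A|-(F_2+F_3)/2$. Thus the limit in \eqref{limit} is $b(A)$.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{main}]
Uniqueness is Theorem \ref{unique}.

\emph{Necessity.} Condition (1) is the Gauss--Bonnet formula. Condition (3) at a vertex with $\omega_i\le\pi$ is Lemma \ref{link}(c).

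For (2), let $x\in D$ and let $A$ be admissible. Follow the ray of Lemma \ref{rays}(b). By Lemma \ref{variation}, except at finitely many times,
\[
\frac{d}{dt}K(A)=-\frac1{1+t}\sum_{e\text{ joins }A\text{ to }B}c_e<0,
\]
because the skeleton of the tessellation is connected. The ray eventually stays in one cell, so $K(A)\to b(A)$ by Lemma \ref{collapse}. Hence $K(A)>b(A)$ at $t=0$.

\emph{Sufficiency.} Assume all $\omega_i<2\pi$. Let $\Pi$ be the convex set defined by (1)--(3). By Lemma \ref{rays}(a) and the necessity of (1) and (2), the set $K(D)\cap\Pi$ is not empty. It is open in $\Pi$ by Proposition \ref{cells}. It remains to show that it is closed in $\Pi$.

Take a sequence in $D$ whose curvatures tend to $\bar K\in\Pi$, and scale it so that $\min_ix_i=1$. Pass to a subsequence that lies in one cell $D_\T$ and on which each $x_i$ converges in $[1,\infty]$.

Let $A$ be the set of vertices with infinite limit. Then $A\ne V$. If $A\neq\varnothing$, Lemma \ref{collapse} shows that $A$ is admissible and $\bar K(A)=b(A)$, contradicting (2).

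So the sequence has a limit $x\in D_\T$, and $X_\T(x)$ has curvature $\bar K$. Its real and point vertices are regular by Lemma \ref{local}(c). Its imaginary vertices are regular by (3) and Lemma \ref{link}(d). Thus $x\in D$ and $\bar K\in K(D)$. Since $\Pi$ is connected, $\Pi\subset K(D)$.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $\beta\in(\pi/2,\pi)$ and a real number $w\ne0$. Take the triangle with vertices $a_0=0$, $a_1$, $a_2$, where $a_1,a_2$ are unit vectors at angle $\beta$. Give the vertices the weights $w$, $1+w$, $1+w$, and let $X_*$ be the double of this triangle. On each face $f=|p|^2+w$, so $O_F=a_0$ and both edges at $a_0$ are flat. Thus $X_*$ is a weighted surface but not a packing. We have
\[
\eta_{01}=\eta_{02}=-w,\qquad \eta_{12}=-w-\cos\beta.
\]
For small $w>0$, the radii are positive, $I_{01}=I_{02}=-\sqrt{w/(1+w)}$ and $I_{12}>0$. These are the data for (a). For $w=-1$, the data are non-obtuse with one imaginary vertex, and $\omega_0=2\beta$. These are the data for (b).

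Identify $W_F$ with $\R^2\times\R$, so that $C_\nu=(a_\nu,1)$ and $q(p,t)=|p|^2+wt^2$. For small $\xi\in\R^2$, let $X_\xi$ be obtained from $x(p,t)=t+\xi\cdot p$. The minimum of $q$ on $\{x=1\}$ lies on the ray through $(w\xi,1)$. So $X_\xi$ is a packing when $w\xi$ is in the interior of the triangle. These packings are all equivalent, and each is joined to $X_*$ by a deformation.

The angle $\alpha$ of the new triangle at the vertex $0$ is the angle between $a_1$ and $a_2$ in the metric $|p|^2+w(\xi\cdot p)^2$. This metric stretches the direction of $\xi$ by $\lambda=\sqrt{1+w|\xi|^2}$.

If $w\xi$ lies on the bisector, then $\tan(\alpha/2)=\lambda^{-1}\tan(\beta/2)$. So $\alpha-\beta$ has the sign of $-w$, and $K_1=K_2$ by symmetry.

If $w\xi$ lies on the side $a_0a_1$, then $\tan\alpha=\lambda^{-1}\tan\beta$. Since $\beta$ is obtuse, $\alpha-\beta$ has the sign of $w$. This sign persists when $w\xi$ moves slightly into the interior. Average the curvature of this packing with that of its mirror image. The result has $K_1=K_2$, and its value of $\alpha-\beta$ has the sign of $w$, where $K_0=2\pi-2\alpha$.

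If the set of curvatures of the class were convex, it would therefore contain the vector with $K_1=K_2$ and $\alpha=\beta$. This vector is $K(X_*)$. By Proposition \ref{monotone}, $X_*$ would then be a scaled copy of a packing, which it is not.
\end{proof}

In case (b) the class contains packings with $\alpha<\beta$. So condition (3) of Theorem \ref{main} is not necessary when $\omega_i>\pi$.

\subsection{Discrete Ricci flow}

Suppose $X_0$ is non-obtuse and has no imaginary vertex. Then $K$ is defined for all $u\in\R^V$, the flips being built into its definition. For $\bar K$ satisfying the Gauss--Bonnet formula, consider
\begin{equation}\label{flow}
\frac{du}{dt}=\bar K-K(u).
\end{equation}

\begin{thm}
Every solution of \eqref{flow} exists for all $t\ge0$. It converges if and only if $\bar K$ satisfies condition {\rm(2)} of Theorem \ref{main}, and then it converges exponentially fast.
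\end{thm}

\begin{proof}
The map $K$ is bounded. It is locally Lipschitz, being smooth on each of finitely many closed convex cells in the variable $x$. So solutions are unique and global. A limit of a solution has curvature $\bar K$, so convergence implies (2).

Conversely, assume (2). The sum $\sum u_i$ is constant along the flow. By Theorem \ref{main} there is $\bar u$ with the same sum and $K(\bar u)=\bar K$. By Proposition \ref{monotone},
\[
\frac d{dt}|u-\bar u|^2=-2\,\bigl(K(u)-K(\bar u)\bigr)\cdot(u-\bar u)<0
\]
unless $u=\bar u$. By compactness, $u\to\bar u$.

By Lemma \ref{variation}, on every cell containing $\bar u$ the derivative of $K$ at $\bar u$ is the same matrix. It is the Laplacian of the skeleton of the tessellation, with weights $c_e>0$. The skeleton is connected, so this matrix is positive definite on $\{\sum u_i=0\}$. Hence the convergence is exponential.
\end{proof}

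\end{document}
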